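# Chi-square asymptotics characterize globally identifiable linear structural equation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fit of a linear Gaussian structural equation model is usually judged by referring a likelihood ratio statistic to a chi-square distribution. Global identifiability is known to justify this at every point of the model. We prove a converse for all acyclic models, allowing correlated errors and hidden variables. The statistic has a chi-square limit throughout the closure of the model if and only if that closure is a manifold. This happens if and only if the closure is the model of a globally identifiable graph without hidden variables, and we construct that graph explicitly. For generically identifiable mixed graphs, the condition reduces to a count of edges. When it fails, the asymptotic level of the standard test can be arbitrarily close to one.

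## 1. Introduction

Let $G=(W,D,B)$ be a mixed graph with finite node set $W$, directed edges $i\to j$ in $D$, and bidirected edges $i\leftrightarrow j$ in $B$. There are no loops. Two nodes may be joined by one edge of each kind, and $G$ is *simple* if this never happens. All mixed graphs in this paper are acyclic, meaning that they have no directed cycles. The nodes are divided into observed nodes $V=[m]=\{1,\dots,m\}$ and a possibly empty set $H$ of hidden nodes.

Write $\mathbb R^D$ for the real $W\times W$ matrices supported on $D$. Write $PD(m)$ for the positive definite $m\times m$ matrices, and $PD(B)$ for the positive definite $W\times W$ matrices whose off-diagonal support lies in $B$. If $\Lambda\in\mathbb R^D$ and $\varepsilon$ is centered Gaussian with covariance matrix $\Omega\in PD(B)$, then the solution of $X=\Lambda^TX+\varepsilon$ has covariance matrix
$$
\phi(\Lambda,\Omega)=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
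$$

**Definition 1.** The *linear structural equation model* of $G$ is
$$
\mathcal M(G)=\{\phi(\Lambda,\Omega)_{V,V}:\Lambda\in\mathbb R^D,\ \Omega\in PD(B)\}.
$$
Its closure in $PD(m)$ is denoted $\overline{\mathcal M}(G)$.

A graph without hidden nodes is *globally identifiable* if $\phi$ is injective on $\mathbb R^D\times PD(B)$. It is *generically identifiable* if each parameter outside a proper algebraic subset is the only point in its fiber. Call a set of nodes $A\ni v$ *$v$-rooted* if the subgraph induced by $A$ has a connected bidirected part and a directed path from every node to $v$. Drton, Foygel and Sullivant [7, Theorem 2] proved that a graph is globally identifiable if and only if all its rooted sets are singletons.

Their motivation was the validity of standard inference. Let $\rho_n$ be twice the log-likelihood ratio for testing $\mathcal M(G)$ against $PD(m)$ from $n$ independent observations. This statistic depends on the model only through its closure.

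**Definition 2.** The graph $G$ is *regular* if, under every $\Sigma\in\overline{\mathcal M}(G)$, the statistic $\rho_n$ converges in distribution to a chi-square law. The degrees of freedom may be zero and may depend on $\Sigma$.

Globally identifiable graphs are regular. So is the instrumental variable graph with edges $1\to2\to3$ and $2\leftrightarrow3$, which is not globally identifiable. The criterion of [7] therefore does not settle the underlying statistical problem.

**Question 1.** Which graphs are regular?

The answer involves two constructions. The first is the usual *latent projection* of $G$, a mixed graph on $V$; compare [14]. It has an edge $u\to v$ if $G$ has a directed path from $u$ to $v$ whose interior nodes are hidden. It has an edge $u\leftrightarrow v$, for $u\ne v$, if $G$ has two possibly trivial directed paths $a\to\cdots\to u$ and $b\to\cdots\to v$, each with all nodes but the last hidden, such that $a=b$ or $a\leftrightarrow b$. If $H=\varnothing$, the projection is $G$ itself.

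Rooted sets, parents and siblings will always refer to the latent projection. For $A\subseteq V$, let $\mathrm{pa}(A)$ be the set of nodes with a directed edge into a node of $A$. Let $\mathrm{sib}(A)$ be the set of nodes with a bidirected edge to a node of $A$. Both sets may meet $A$.

A union of $v$-rooted sets is $v$-rooted, so there is a largest one, $C(v)$. It is found in polynomial time by alternately restricting to the ancestors of $v$ and to the bidirected component of $v$. We write $u\sim v$ if the subgraph induced by $C(u)\cup C(v)$ has a connected bidirected part.

**Definition 3.** The *identifiable hull* $G^*$ is the mixed graph on $V$ with the following edges:

- $u\to v$ whenever $u\in\mathrm{pa}(C(v))$;
- $u\leftrightarrow v$ whenever $u\ne v$, $u\sim v$, and the first rule puts no edge between $u$ and $v$.

The hull is globally identifiable, and its model contains $\mathcal M(G)$. Our main result says that regularity requires $\mathcal M(G)$ to be dense in it.

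**Theorem 1.** *For an acyclic mixed graph $G$, possibly with hidden nodes, the following are equivalent.*

(a) *$G$ is regular.*

(b) *$\overline{\mathcal M}(G)$ is a $C^1$ submanifold of $PD(m)$, without boundary.*

(c) *$\overline{\mathcal M}(G)$ is the model of a globally identifiable mixed graph on $V$.*

(d) *$\overline{\mathcal M}(G)=\mathcal M(G^*)$.*

*If $G$ has no hidden nodes and these conditions fail, then there is a point of $\mathcal M(G)$ itself at which $\rho_n$ has no chi-square limit.*

Thus, up to closure, the models characterized in [7] are the only acyclic linear Gaussian models for which Wilks's theorem holds everywhere. For generically identifiable graphs, the condition is purely graphical.

**Theorem 2.** *A generically identifiable acyclic mixed graph $G$ without hidden nodes is regular if and only if $G$ and $G^*$ have the same number of edges.*

**Corollary 1.** *A simple acyclic mixed graph without hidden nodes is regular if and only if every node $v$ is adjacent to all other nodes of $\mathrm{pa}(C(v))\cup\mathrm{sib}(C(v))$.*

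*Proof.* Simple acyclic graphs are generically identifiable [2]. The hull is simple, and nodes adjacent in $G$ are adjacent in $G^*$. By Theorem 2, regularity therefore means that the two graphs have the same adjacencies. This implies the stated condition.

Conversely, assume the condition. It covers the directed edges of $G^*$, so let $u\leftrightarrow v$ in $G^*$. Then $u\notin C(v)$. Follow a bidirected path from $v$ to $u$ in $C(u)\cup C(v)$, and let $x$ be its first node outside $C(v)$. Then $x\in C(u)\cap\mathrm{sib}(C(v))$, so $x$ is adjacent to $v$. An edge $x\to v$ would make $C(v)\cup\{x\}$ $v$-rooted. Hence $v\in\mathrm{pa}(C(u))\cup\mathrm{sib}(C(u))$, and $v$ is adjacent to $u$. ∎

**Example 1.** The graph used for the simulations in [7, Example 1] has edges
$$
1\to2\to3\to4\to5,\qquad 1\leftrightarrow4,\quad1\leftrightarrow5,\quad2\leftrightarrow4,\quad3\leftrightarrow5.
$$
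Here $C(5)=V$, and the other sets $C(v)$ are singletons. The graph is not regular because $2$ and $5$ are not adjacent. Adding $2\to5$ makes it regular, although it is still not globally identifiable.

In those simulations, the failure of regularity makes the test conservative. It can also make the test reject far too often.

**Theorem 3.** *Let $0<\alpha<1$ and $\eta>0$. There are a generically identifiable graph $G$ and a point $\Sigma\in\mathcal M(G)$ with the following property. The nominal level $\alpha$ chi-square test, with degrees of freedom equal to the codimension of $\mathcal M(G)$, rejects under $\Sigma$ with limiting probability greater than $1-\eta$.*

Section 2 discusses earlier work. Section 3 describes the models one node at a time, and Section 4 relates chi-square limits to this description. Theorem 1 is proved in Section 5, using two lemmas whose proofs are in Section 6. Section 7 proves Theorem 2 and shows that deciding regularity is NP-hard when its identifiability assumption is dropped. Section 8 proves Theorem 3, and Section 9 concludes.

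## 2. Prior work

Drton, Eichler and Richardson [6] showed that globally identifiable models are curved exponential families, and they gave a simple acyclic graph whose model is not one. Geiger et al. [12] showed that hidden variable models need not be curved exponential families. Drton [5] derived the limits of likelihood ratio statistics for semialgebraic hypotheses and computed nonstandard limits in factor analysis and in a feedback model. Drton and Xiao [8] classified the smooth Gaussian conditional independence models on four variables. To our knowledge, no characterization of regular structural equation models was known, even for simple graphs without hidden nodes.

Much of the work following [7] concerns generic identifiability. Examples are the half-trek criterion [11] and the complete algorithm of [4]. Theorem 2 applies to every acyclic graph that these methods certify as generically identifiable.

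Rooted sets correspond to the C-trees of Shpitser and Pearl [16], and globally identifiable graphs are also called *arid*. Definition 3 adapts the maximal arid projection of Shpitser, Evans and Richardson [15], who proved that the model of that projection contains $\mathcal M(G)$. Their projection has the same directed edges as $G^*$, but it may have more bidirected edges. It can therefore enlarge a Gaussian model that is already globally identifiable. Lemma 2 gives the analogous inclusion for the smaller graph $G^*$.

The stepwise description in Section 3 comes from [7], and Lemma 7 strengthens the construction of nonidentifiable parameters given there. For related results on nonparametric and discrete hidden variable models, see Evans [9, 10]. The main new implication here is (a) ⇒ (d) in Theorem 1.

We use basic semialgebraic dimension theory and stratification as presented in [1].

## 3. Stepwise description of a model and its hull

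Number the observed nodes so that $u\to v$ in the latent projection implies $u<v$. This order is also topological for $G^*$. Write $\mathcal M=\mathcal M(G)$ and $\mathcal N=\mathcal M(G^*)$.

We first eliminate the hidden variables. Given parameters $(\tilde\Lambda,\tilde\Omega)$ and errors $\tilde\varepsilon$ for $G$, put $A=(I-\tilde\Lambda_{H,H})^{-1}\tilde\Lambda_{H,V}$. Substitution gives $X_V=\Lambda^TX_V+\varepsilon$, where
$$
\Lambda=\tilde\Lambda_{V,V}+\tilde\Lambda_{V,H}A,\qquad
\varepsilon=\tilde\varepsilon_V+A^T\tilde\varepsilon_H. \tag{3.1}
$$
Let $\Omega$ be the covariance matrix of $\varepsilon$, and let $\Theta$ be the set of all pairs $\theta=(\Lambda,\Omega)$ obtained in this way. Then $\mathcal M=\phi(\Theta)$.

The entries of $\Lambda$ and $\Omega$ are polynomials in $(\tilde\Lambda,\tilde\Omega)$. Expanding them over paths shows that the off-diagonal entries that are not identically zero correspond exactly to the edges of the latent projection. In particular, some $\theta\in\Theta$ has all these entries nonzero.

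**Lemma 1.** *Let $R,S,\Delta$ be diagonal matrices with $\Delta$ nonnegative and $S^2+\Delta$ positive definite. If $(\Lambda,\Omega)\in\Theta$, then $(R\Lambda S,\ S\Omega S+\Delta)\in\Theta$.*

*Proof.* For each $x\in V$, multiply row $x$ of $\tilde\Lambda$ by $R_{xx}$ and column $x$ by $S_{xx}$. Replace $\tilde\varepsilon_x$ by $S_{xx}\tilde\varepsilon_x$ plus independent noise of variance $\Delta_{xx}$. Now apply (3.1). ∎

Let $\mathcal M_v$ and $\mathcal N_v$ be the sets of leading $v\times v$ blocks of matrices in $\mathcal M$ and $\mathcal N$. By Lemma 1, $\mathcal M$ is invariant under sign changes of the variables and under increasing a variance at a node with no outgoing coefficients. It also contains $\Sigma\oplus\Delta$ for every $\Sigma\in\mathcal M_v$ and every positive diagonal matrix $\Delta$ of size $m-v$.

When considering node $v$, we abbreviate
$$
[\Sigma,\ell,s]=\begin{pmatrix}\Sigma&\ell\\ \ell^T&s\end{pmatrix},
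\qquad \Sigma\in PD(v-1),\quad \ell\in\mathbb R^{v-1}.
$$
For a parameter $\theta$, let $\Sigma$ be the leading $(v-1)\times(v-1)$ block of $\phi(\theta)=(\sigma_{yx})$. Let $\delta_s=\delta_s(\theta)\in\mathbb R^{v-1}$ be row $s$ of the corresponding block of $(I-\Lambda)^{-1}$, written as a column. The identity $\phi(\theta)(I-\Lambda)=(I-\Lambda)^{-T}\Omega$ gives
$$
(\sigma_{yx})_{y<v}
=\sum_{p\in\mathrm{pa}(x)}\lambda_{px}\Sigma e_p+\sum_{s<v}\omega_{sx}\delta_s,
\qquad x\le v. \tag{3.2}
$$

We will also use the two implications
$$
u\in C(v)\ \Rightarrow\ C(u)\subseteq C(v),
\qquad
u\in\mathrm{pa}(C(v)),\ u\sim v\ \Rightarrow\ u\in C(v). \tag{3.3}
$$
They hold because either hypothesis makes $C(u)\cup C(v)$ a $v$-rooted set.

**Lemma 2.** *The graph $G^*$ is globally identifiable. For each $(\Lambda,\Omega)\in\Theta$ there is a unit upper triangular matrix $U$, rational in $\Omega$, whose $v$th column is supported on $C(v)$ for every $v$, such that*
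$$
I-\Lambda^*=(I-\Lambda)U,\qquad \Omega^*=U^T\Omega U \tag{3.4}
$$
*define parameters for $G^*$. In particular, $\mathcal M\subseteq\mathcal N$.*

*Proof.* Let $A$ be $v$-rooted in $G^*$. By Definition 3, $\bigcup_{a\in A}C(a)$ is $v$-rooted in the latent projection, so $A\subseteq C(v)$. Every node of $C(v)\setminus\{v\}$ is a parent of $v$ in $G^*$, and hence has no bidirected edge to $v$ in $G^*$. Bidirected connectivity forces $A=\{v\}$. The criterion of [7] gives the first claim.

Let column $v$ of $U$ be the unique vector $z^v$ supported on $C(v)$ with $z^v_v=1$ and $(\Omega z^v)_x=0$ for $x\in C(v)\setminus\{v\}$. Then $(I-\Lambda)z^v$ has $v$th entry one and is otherwise supported on $\mathrm{pa}(C(v))$. Thus $\Lambda^*$ has the required support.

Suppose that $u<v$ are not joined by a bidirected edge in $G^*$. If $u\not\sim v$, then $\Omega_{C(u),C(v)}=0$. Otherwise, (3.3) gives $C(u)\subseteq C(v)\setminus\{v\}$. In both cases $\omega^*_{uv}=(z^u)^T\Omega z^v=0$. Finally, (3.4) implies $\phi(\Lambda^*,\Omega^*)=\phi(\Lambda,\Omega)$. ∎

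**Lemma 3.** *Each $\mathcal N_v$ is a closed smooth submanifold of $PD(v)$. For $v\ge2$,*
$$
\mathcal N_v=\{[\Sigma,\ell,s]\in PD(v):\Sigma\in\mathcal N_{v-1},\ \ell\in L_v(\Sigma)\},
$$
*where the linear space $L_v(\Sigma)$ depends smoothly on $\Sigma$. Its dimension is the number of nodes $u<v$ adjacent to $v$ in $G^*$. The same statements hold for every globally identifiable graph.*

*Proof.* Assume inductively that $\mathcal N_{v-1}$ is a closed submanifold on which the parameters are smooth functions of $\Sigma$. Apply (3.2) to $G^*$ with $x=v$. The possible columns $\ell$ form the span $L_v(\Sigma)$ of one vector for each edge between $v$ and an earlier node. Every $s$ that makes $[\Sigma,\ell,s]$ positive definite is attained by a choice of $\omega_{vv}$, because this matrix is congruent to the leading block of $\Omega$.

A dependence among the spanning vectors would give two parameter values for the same matrix, contrary to global identifiability. The vectors are therefore independent, and all the assertions pass from $v-1$ to $v$. ∎

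## 4. Chi-square limits and linear fibers

The tangent cone $T_X(x)$ of a set $X$ at a point $x$ of its closure consists of all limits of $a_n(x_n-x)$, where $a_n>0$, $x_n\in X$ and $x_n\to x$. It is closed, and it is the same for $X$ and its closure. If $X$ is semialgebraic, then $\dim T_X(x)\le\dim X$.

We use Chernoff's theorem in the following form [5, Theorem 2.6, Lemma 3.3 and Remark 3.4]. Let $\Sigma\in\overline{\mathcal M}$ be the true covariance matrix. Equip the symmetric matrices with the Fisher information inner product at $\Sigma$, and let $Z$ be standard normal in this space. Then
$$
\rho_n\ \xrightarrow{d}\ \operatorname{dist}(Z,T_{\mathcal M}(\Sigma))^2. \tag{4.1}
$$

**Lemma 4.** *Let $T$ be a closed cone whose convex hull is a linear space $E$. If $\operatorname{dist}(Z,T)^2$ has a chi-square distribution, then $T=E$.*

*Proof.* Let $c$ be the codimension of $E$, and let $Z_E$ be the projection of $Z$ onto $E$. Then $\operatorname{dist}(Z,T)^2$ is the sum of $Y=\operatorname{dist}(Z_E,T)^2$ and an independent $\chi^2_c$ variable. If the sum is $\chi^2_k$, then
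$$
\mathbb E\,e^{tY}=(1-2t)^{(c-k)/2},\qquad 0\le t<\tfrac12 .
$$
Every unit vector $z\in E$ is a convex combination of elements of $T$, so it has positive inner product with one of them. Hence $\operatorname{dist}(z,T)<1$. By compactness, $Y\le(1-\epsilon)\|Z_E\|^2$ for some $\epsilon>0$.

It follows that $\mathbb E\,e^{tY}$ stays between $1$ and a finite constant as $t\uparrow\frac12$. Thus $k=c$ and $Y=0$ almost surely. Since $T$ is closed, $T=E$. ∎

For $v\ge2$, define
$$
Q_v=\{(\Sigma,\ell):[\Sigma,\ell,s]\in\mathcal M_v\text{ for some }s\},
$$
and let $\overline Q_v$ be its closure in $PD(v-1)\times\mathbb R^{v-1}$. Denote the fibers of $Q_v$ and $\overline Q_v$ over $\Sigma$ by $Q_v(\Sigma)$ and $F_v(\Sigma)$. By Lemma 1, these fibers are closed under multiplication by real scalars, and $\mathcal M_v$ is closed under increasing $s$. Put
$$
d_v=\dim\mathcal M_v,\qquad k_v=d_v-d_{v-1}-1.
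$$
Then $\dim Q_v=d_{v-1}+k_v$.

The sets $\mathcal M_v$ and $Q_v$ are polynomial images of $\mathbb R^D\times PD(B)$. A semialgebraic subset of smaller dimension lies in the zero set of a polynomial that does not vanish on the whole image. Its preimage is therefore nowhere dense. In particular, both images have pure dimension. The part of $Q_v$ with fibers of dimension less than $k_v$ is such a subset. Hence
$$
\dim Q_v(\Sigma)\ge k_v \tag{4.2}
$$
holds for a dense set of $\theta\in\Theta$, and for all $\Sigma$ outside a lower-dimensional subset of $\mathcal M_{v-1}$.

We say that $v$ has *free variance* if
$$
\overline{\mathcal M}_v=\{[\Sigma,\ell,s]\in PD(v):(\Sigma,\ell)\in\overline Q_v\}. \tag{4.3}
$$

**Lemma 5.** *Suppose that $v$ has free variance. Let $\Sigma\in\mathcal M_{v-1}$ be a point at which the tangent cone of $\mathcal M_{v-1}$ is a linear space of dimension $d_{v-1}$. If $\rho_n$ has a chi-square limit under $\Sigma\oplus I$, then $F_v(\Sigma)$ is a linear space of dimension at most $k_v$.*

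*Proof.* Put $T_0=T_{\mathcal M_{v-1}}(\Sigma)$ and $T=T_{\mathcal M}(\Sigma\oplus I)$. The cone $T$ contains the linear space $E_0$ of matrices $\tau_0\oplus\Delta$ with $\tau_0\in T_0$ and $\Delta$ diagonal. It is also invariant under $\tau\mapsto g\tau g$, where $g$ ranges over the diagonal sign matrices acting on nodes $v,\dots,m$.

For $\tau\in T$, the sum $\sum_g g\tau g$ belongs to $E_0$. Therefore
$$
-\tau=\sum_{g\ne I}g\tau g-\sum_g g\tau g
$$
lies in the convex hull of $T$. This convex hull is thus a linear space. By (4.1) and Lemma 4, $T$ is linear.

The cone $T_1=T_{\mathcal M_v}(\Sigma\oplus1)$ consists of the leading blocks of elements of $T$, because taking leading blocks maps $\mathcal M$ onto $\mathcal M_v$ with right inverse $\Sigma'\mapsto\Sigma'\oplus I$. So $T_1$ is linear too. We claim that
$$
T_1=T_0\times F_v(\Sigma)\times\mathbb R .
$$
The inclusion from left to right holds because the fibers of $Q_v$ are closed under scaling. Conversely, $T_1$ contains $T_0\times\{0\}\times\mathbb R$. Given $\ell\in F_v(\Sigma)$, choose $(\Sigma_n,\ell_n)\in Q_v$ converging to $(\Sigma,\ell)$, and choose positive $t_n\to0$ with $\|\Sigma_n-\Sigma\|/t_n\to0$. By (4.3), $[\Sigma_n,t_n\ell_n,1]\in\overline{\mathcal M}_v$ for large $n$. Thus $(0,\ell,0)\in T_1$, and linearity proves the claim. The lemma now follows from $\dim T_1\le d_v$. ∎

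## 5. Necessity of the hull condition for regularity

We need two further lemmas, which are proved in Section 6.

**Lemma 6.** *If $G$ has no hidden nodes, or if $G$ is regular, then every $v\ge2$ has free variance.*

Call a node *isolated* in a covariance matrix if all its covariances with other nodes vanish. The next lemma gives a parameter at which $w$ is isolated although every node of $C(w)$ has a nonzero total effect on it.

**Lemma 7.** *Let $w\in V$ and $C=C(w)$. There is a parameter $\theta^w=(\Lambda^w,\Omega^w)\in\Theta$ with the following properties.*

(i) *There is a path in $\mathcal M$ from $\phi(\theta^w)$ to $I$ along which all nodes outside $C\setminus\{w\}$ are isolated.*

(ii) *The matrix $\Lambda^w$ is supported on $C\times C$, and the $(x,w)$ entry of $(I-\Lambda^w)^{-1}$ is nonzero for every $x\in C$.*

(iii) *For each $y\in(\mathrm{pa}(C)\cup\mathrm{sib}(C))\setminus C$, there is a polynomial curve $\theta(t)\in\Theta$ with $\theta(0)=\theta^w$ along which $\sigma_{yw}$ is a nonzero constant multiple of $t$.*

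The main step is to show that linear fibers of the expected dimension must be the fibers of the hull.

**Proposition 1.** *Suppose that $F_v(\Sigma)$ is a linear space of dimension at most $k_v$ for every $\Sigma\in\mathcal M_{v-1}$. Then $F_v(\Sigma)=L_v(\Sigma)$ for every $\Sigma\in\mathcal M_{v-1}$.*

*Proof.* Write $F=F_v$, $k=k_v$ and $C=C(v)$.

*Step 1: Comparison with the identity matrix.* By (4.2), $F(\Sigma)$ has dimension $k$ on a dense subset of $\mathcal M_{v-1}$. If $\Sigma_n\to\Sigma$, then every limit of the spaces $F(\Sigma_n)$ is contained in $F(\Sigma)$, since $\overline Q_v$ is closed. Compactness of the Grassmannian shows that $F$ has dimension $k$ everywhere on $\mathcal M_{v-1}$ and is continuous there.

The space $F(I)$ is invariant under all sign changes. It is therefore a coordinate subspace $\mathbb R^K$, where $K\subseteq[v-1]$ and $|K|=k$.

Let $w\le v$, put $A=C(w)\setminus\{w\}$, and let $\Sigma^w$ be the leading $(v-1)\times(v-1)$ block of $\phi(\theta^w)$. Along the path in Lemma 7(i), $F$ is invariant under the sign change at each node outside $A$. The orthogonal projection onto $F$, for the standard inner product, is then block diagonal, with one block for $A$ and one for each remaining node. Each block has integer trace, so by continuity these traces are constant along the path. Consequently, for $y\in[v-1]\setminus A$,
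$$
\ell_y\ne0\text{ for some }\ell\in F(\Sigma^w)\quad\Longrightarrow\quad y\in K, \tag{5.1}
$$
and also
$$
\mathbb R^A\subseteq F(\Sigma^w)\quad\Longrightarrow\quad A\subseteq K. \tag{5.2}
$$

*Step 2: A lower bound for $k$.* Define
$$
\begin{aligned}
P&=\mathrm{pa}(C)\setminus C,\\
S_0&=\{w<v:v\in\mathrm{sib}(C(w))\},\\
S_1&=S_0\cup\bigl((C\cup\mathrm{sib}(C))\cap[v-1]\bigr).
\end{aligned}
$$
Every $w\in S_1$ satisfies $w\sim v$, so $P$ and $S_1$ are disjoint by (3.3). We show that both are contained in $K$.

For every $w\le v$, node $v$ is isolated in $\phi(\theta^w)$. Along a polynomial curve in $\Theta$ starting at $\theta^w$, the column $\ell(t)=(\sigma_{yv}(t))_{y<v}$ therefore vanishes at $t=0$. Scaling by $1/t$ and letting $t\downarrow0$ gives $\ell'(0)\in F(\Sigma^w)$.

First take $w=v$ and increase $\omega_{xx}$ by $t$, where $x\in C\setminus\{v\}$. By Lemma 7(ii), $\ell'(0)$ is a nonzero multiple of $\delta_x(\theta^v)$. These vectors are supported on $C\setminus\{v\}$ and form a unit triangular system, so they span $\mathbb R^{C\setminus\{v\}}$. By (5.2), $C\setminus\{v\}\subseteq K$.

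Next take $w=v$ in Lemma 7(iii). By (5.1), every $y<v$ in $(\mathrm{pa}(C)\cup\mathrm{sib}(C))\setminus C$ belongs to $K$. Finally, for $w\in S_0$, take $y=v$ in Lemma 7(iii). Then $\ell'_w(0)\ne0$, so $w\in K$ by (5.1). We conclude that
$$
|P|+|S_1|\le k. \tag{5.3}
$$

*Step 3: Spanning vectors for the fibers.* For $\theta\in\Theta$ with leading covariance block $\Sigma$, put
$$
E(\theta)=\operatorname{span}\bigl(\{\Sigma e_p:p\in P\}\cup\{\delta_s(\theta):s\in S_1\}\bigr).
$$
We claim that $Q_v(\Sigma)\subseteq E(\theta)$.

For $x\in C\setminus\{v\}$, equation (3.2) expresses $\Sigma e_x$ in terms of vectors $\delta_s$ with $s\in S_1$ and vectors $\Sigma e_p$ with $p<x$ in $P\cup C$. Induction on $x$ gives $\Sigma e_x\in E(\theta)$. In particular, $\Sigma e_p\in E(\theta)$ for all $p\in\mathrm{pa}(v)$.

Let $\delta_w^*$ be the vectors associated with the hull parameters in Lemma 2. They depend only on $\Sigma$, by global identifiability of the subgraph of $G^*$ induced by $[v-1]$. From (3.4),
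$$
\delta_s(\theta)=\sum_{w<v:\ s\in C(w)}U_{sw}\delta_w^* .
$$
If $s\in S_0$ and $s\in C(w)$ with $w<v$, then $w\in S_0$ by (3.3). Both families of vectors are linearly independent, so
$$
\operatorname{span}\{\delta_s(\theta):s\in S_0\}
=\operatorname{span}\{\delta_s^*:s\in S_0\}.
$$
This span is thus the same for all parameters with leading block $\Sigma$. Since $S_0$ contains every sibling of $v$ in $[v-1]$, equation (3.2) with $x=v$ proves the claim.

For the dense set of $\theta$ satisfying (4.2), the intersection $E(\theta)\cap F(\Sigma)$ contains $Q_v(\Sigma)$ and so has dimension at least $k$. By (5.3), $\dim E(\theta)\le k$. Hence $E(\theta)=F(\Sigma)$ for these $\theta$. Continuity now gives
$$
\delta_s(\theta)\in F(\Sigma)\qquad\text{for all }\theta\in\Theta\text{ and }s\in S_1. \tag{5.4}
$$

*Step 4: The remaining edges of the hull.* Let $u<v$ satisfy $u\sim v$. Then $C(u)$ contains a node $x\in C\cup\mathrm{sib}(C)$, and $x\in S_1$. Apply (5.4) at $\theta^u$. By Lemma 7(ii), the vector $\delta_x(\theta^u)\in F(\Sigma^u)$ has nonzero $u$th entry. Thus $u\in K$ by (5.1).

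Together with Step 2, this shows that $K$ contains every node $u<v$ adjacent to $v$ in $G^*$. By Lemma 3, $k\ge\dim L_v(\Sigma)$. On the other hand, $\mathcal M\subseteq\mathcal N$ and the continuity of $L_v$ imply $F(\Sigma)\subseteq L_v(\Sigma)$. The two spaces are equal. ∎

*Proof of Theorem 1.* Lemma 2 gives (d) ⇒ (c), Lemma 3 gives (c) ⇒ (b), and (4.1) gives (b) ⇒ (a).

Assume either that $G$ is regular, or that $H=\varnothing$ and the limit is chi-square at every point of $\mathcal M$. By Lemma 6, every $v\ge2$ has free variance. We prove by induction that $\overline{\mathcal M}_v=\mathcal N_v$. For $v=1$, both sets equal $PD(1)$.

Suppose that $\overline{\mathcal M}_{v-1}=\mathcal N_{v-1}$. This is a manifold, so Lemma 5 applies at every $\Sigma\in\mathcal M_{v-1}$. By Proposition 1 and (4.3), $\overline{\mathcal M}_v$ contains every positive definite $[\Sigma,\ell,s]$ with $\Sigma\in\mathcal M_{v-1}$ and $\ell\in L_v(\Sigma)$. By Lemma 3, these matrices are dense in $\mathcal N_v$. Since $\mathcal N_v$ is closed and contains $\mathcal M_v$, the induction is complete. This proves (a) ⇒ (d) and the last assertion of the theorem. ∎

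## 6. Proofs of lemmas in Section 5

*Proof of Lemma 6.* Without hidden nodes, $\omega_{vv}$ is restricted only by positive definiteness. As in Lemma 3, every positive definite completion of a point of $Q_v$ then belongs to $\mathcal M_v$. Taking closures gives (4.3).

Now allow hidden nodes and assume that $G$ is regular. Let $X$ be a locally closed semialgebraic set of pure dimension $d$. Call $x\in X$ a *boundary point* if it has a neighborhood in $X$ homeomorphic to $\mathbb R^{d-1}\times[0,\infty)$, with $x$ corresponding to the origin.

Take a Whitney stratification of $X$ compatible with finitely many prescribed semialgebraic subsets of dimension less than $d$. If $X$ has a boundary point, then for dimension reasons it has one in a stratum of dimension $d-1$. By a theorem of Pawłucki [13], $X$ is locally a finite union of $C^1$ manifolds that have this stratum as their common boundary and are otherwise disjoint. At a boundary point there is exactly one such manifold. We obtain the following fact.

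(∗) If $X$ has a boundary point, then it has one near which $X$ is a $C^1$ manifold with boundary, the prescribed subsets lie in the boundary, and those of dimension at most $d-2$ are absent.

The tangent cone at such a point is a half-space in a linear subspace. If $\overline{\mathcal M}$ had a boundary point, (4.1) would therefore give a limit $\frac12\chi^2_c+\frac12\chi^2_{c+1}$ at some point. This mixture has noninteger mean, so it is not a chi-square law. Thus $\overline{\mathcal M}_m$ has no boundary points.

We proceed downward. Assuming that $\overline{\mathcal M}_v$ has no boundary points, we show that $v$ has free variance and that $\overline{\mathcal M}_{v-1}$ has no boundary points.

For $(\Sigma,\ell)\in Q_v$, put
$$
s_0(\Sigma,\ell)=\inf\{s:[\Sigma,\ell,s]\in\overline{\mathcal M}_v\}.
$$
This function is semialgebraic. It is continuous on some manifold $Q^\circ\subseteq Q_v$ that is open and dense in $\overline Q_v$. Over $Q^\circ$, the set $\overline{\mathcal M}_v$ consists of the positive definite matrices with $s\ge s_0(\Sigma,\ell)$. If $s_0(\Sigma,\ell)>\ell^T\Sigma^{-1}\ell$ somewhere on $Q^\circ$, then $[\Sigma,\ell,s_0(\Sigma,\ell)]$ is a boundary point. Hence every positive definite completion of a point of $Q^\circ$ lies in $\overline{\mathcal M}_v$. Taking closures proves (4.3).

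Let $X=\overline{\mathcal M}_{v-1}$ and $d=d_{v-1}$. Choose a closed semialgebraic set $Y\subset X$ of smaller dimension such that $X\setminus Y$ is a smooth manifold contained in $\mathcal M_{v-1}$ on which (4.2) holds. By Lemma 5, $F_v$ is a semialgebraic map from $X\setminus Y$ to the Grassmannian of $k_v$-planes. It is continuous because $\overline Q_v$ is closed. The frontier of its graph has dimension at most $d-1$. Therefore the points at which this map has infinitely many limiting values form a set $Y'$ of dimension at most $d-2$.

Suppose that $X$ has a boundary point, and apply (∗) to $Y$ and $Y'$. At each nearby boundary point, the limiting values of $F_v$ from the interior form a finite nonempty set. This set is also connected, being the intersection of the closures of the images of a decreasing sequence of open half-balls. It is thus a single point, and $F_v$ extends continuously to the boundary.

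By the observation preceding (4.2), deleting the part of $Q_v$ over a lower-dimensional semialgebraic subset of $X$ does not change its closure. So $\overline Q_v$ is locally the vector bundle defined by this continuous extension. By (4.3), $\overline{\mathcal M}_v$ is then locally homeomorphic to $X\times\mathbb R^{k_v+1}$. It has a boundary point, which is a contradiction. ∎

*Proof of Lemma 7.* Choose $(\Lambda,\Omega)\in\Theta$ with a nonzero entry for every edge of the latent projection. We first show that, for any nonzero $a\in\mathbb R^C$, the rational function
$$
\Delta\longmapsto a^T(\Omega_{C,C}+\Delta)^{-1}e_w \tag{6.1}
$$
of a nonnegative diagonal matrix $\Delta$ is not identically zero.

Let $\pi$ be a shortest bidirected path in $C$ from $w$ to the support of $a$, and let $x$ be its last node. Put $\Delta_{yy}=0$ on $\pi$, and let $\Delta_{yy}\to\infty$ elsewhere. Then (6.1) tends to $a_x\bigl((\Omega_{\pi,\pi})^{-1}\bigr)_{xw}$. The matrix $\Omega_{\pi,\pi}$ is tridiagonal. The corner entry of its inverse is, up to sign, the product of its superdiagonal entries divided by its determinant. The limit is therefore nonzero.

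Let $z\in\mathbb R^C$ be the multiple of $(\Omega_{C,C})^{-1}e_w$ with $z_w=1$. By Lemma 1, we may first add a generic positive diagonal matrix to $\Omega$. Applying the preceding argument to finitely many vectors $a$, we may thus assume that
$$
z_x\ne0\ \ (x\in C),\qquad
\Lambda_{y,C}z\ne0\ \ (y\in\mathrm{pa}(C)),\qquad
\Omega_{y,C}z\ne0\ \ (y\in\mathrm{sib}(C)\setminus C).
$$
Define diagonal matrices by
$$
R_{xx}=\begin{cases}z_x/(\Lambda_{x,C}z),&x\in C\setminus\{w\},\\0,&\text{otherwise},\end{cases}
\qquad
S_{xx}=\begin{cases}1,&x\in C,\\0,&\text{otherwise},\end{cases}
$$
and $\Delta=I-S$. Put $\theta^w=(R\Lambda S,\ S\Omega S+\Delta)$.

Extend $z$ by zeros. Then $(I-\Lambda^w)z=e_w$, so $z$ is column $w$ of $(I-\Lambda^w)^{-1}$. This proves (ii). Moreover, $\Omega^wz=ce_w$ for some $c>0$. Since row $w$ of $\Lambda^w$ vanishes,
$$
\phi(\theta^w)e_w=c(I-\Lambda^w)^{-T}e_w=ce_w .
$$
Thus $w$ is isolated.

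Use Lemma 1 to set all coefficients and error covariances incident with $w$ to zero, and its error variance to $c$. This leaves $\phi(\theta^w)$ unchanged. All nonzero edge parameters of the resulting pair $(\Lambda',\Omega')$ lie within $C\setminus\{w\}$. The path $\phi(t\Lambda',\,t^2\Omega'+(1-t)I)$, $0\le t\le1$, proves (i).

For $y\in\mathrm{pa}(C)\setminus C$, replace $R_{yy}=0$ by $t$ in the definition of $\theta^w$. Then $X_y=\varepsilon_y$ has variance one and is independent of the other errors. Its total effect on $X_w$ is $t\Lambda_{y,C}z$, so $\sigma_{yw}=t\Lambda_{y,C}z$.

For $y\in\mathrm{sib}(C)\setminus C$, instead replace $S_{yy}=0$ by $t$, keeping $\Delta$ fixed. We still have $X_w=\sum_{x\in C}z_x\varepsilon_x$. The variable $X_y$ is $\varepsilon_y$ plus a combination of the variables indexed by $C\setminus\{w\}$, and these are uncorrelated with $X_w$. Hence $\sigma_{yw}=t\Omega_{y,C}z$. This proves (iii). ∎

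## 7. The graphical criterion

In this section there are no hidden nodes.

*Proof of Theorem 2.* Both $G$ and $G^*$ are generically identifiable. The dimension of each model is therefore $m$ plus its number of edges. If $G$ is regular, the dimensions agree by Theorem 1.

Conversely, suppose that both dimensions equal $d$. Lemma 2 defines a rational map
$$
\psi:(\Lambda,\Omega)\longmapsto(\Lambda^*,\Omega^*)
$$
with real coefficients between two $d$-dimensional spaces. Since $\phi\circ\psi=\phi$, its Jacobian has generically full rank. Consider $\psi$ over $\mathbb C$, on the open set where the matrices $\Omega_{C(v)\setminus\{v\},\,C(v)\setminus\{v\}}$ are invertible. A generic fiber has some fixed finite number $e$ of points. Over a generic real point, the nonreal points occur in conjugate pairs, so the number of real points has the parity of $e$.

If $\Omega^*$ is positive definite, every real preimage has positive definite $\Omega=U^{-T}\Omega^*U^{-1}$. Since $G^*$ is globally identifiable, the real preimages are exactly the parameters of $G$ with covariance matrix $\phi(\Lambda^*,\Omega^*)$.

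At the image of a generic parameter of $G$, there is just one such preimage. So $e$ is odd. It follows that a generic parameter of $G^*$ has at least one real preimage. Hence $\mathcal M(G)$ is dense in $\mathcal M(G^*)$, and $G$ is regular. ∎

Unless P = NP, no polynomial-time criterion covers all graphs.

**Proposition 2.** *Deciding regularity is NP-hard, even for graphs without hidden nodes.*

*Proof.* An undirected graph $\Gamma$ is *3-subspace choosable* over $\mathbb R$ if the following holds. Whenever its vertices $a$ are assigned three-dimensional subspaces $E_a$ of a Euclidean space, there are nonzero vectors in the $E_a$ that are orthogonal along every edge. Deciding this property is NP-hard [3].

For each vertex $a$ of $\Gamma$, create nodes $a,a',a''$ and edges $a'\to a$ and $a''\to a$. Join all pairs of nodes by bidirected edges, except the pairs $\{a,b\}$ that are edges of $\Gamma$. The hull of this graph $G$ is complete. By Theorem 1 and Lemma 3, $G$ is regular exactly when $\mathcal M(G)$ is dense in $PD(m)$. Moreover, a positive definite $\Sigma$ lies in $\mathcal M(G)$ exactly when there are vectors
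$$
x_a\in e_a+\operatorname{span}(e_{a'},e_{a''})
\quad\text{with}\quad x_a^T\Sigma x_b=0\ \text{ for all edges }\{a,b\}\text{ of }\Gamma. \tag{7.1}
$$

Suppose that the model is dense. Given subspaces $E_a$, choose a basis of each, and approximate the joint Gram matrix by points of $\mathcal M(G)$. Normalize the corresponding vectors $x_a$ to unit length and pass to a convergent subsequence. The limits are the coordinates of the required nonzero vectors in the $E_a$.

Conversely, suppose that $\Gamma$ is choosable. Realize any $\Sigma\in PD(m)$ as a Gram matrix, and let $E_a$ be spanned by the vectors indexed by $a,a',a''$. Choose nonzero vectors in the $E_a$ that are orthogonal along edges. After an arbitrarily small change of each basis, every chosen vector has nonzero $a$-coordinate. The perturbed Gram matrix satisfies (7.1), so the model is dense. ∎

## 8. Failure of the nominal level

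*Proof of Theorem 3.* Let $G_1$ have five nodes and the nine edges
$$
1\to2\to3,\quad 3\to4,\quad3\to5,\quad2\leftrightarrow3,\quad
i\leftrightarrow j\ \ (i\in\{1,2\},\ j\in\{4,5\}).
$$
A positive definite $\Sigma$ lies in the model exactly when, for some $\Lambda$, the matrix $(I-\Lambda)^T\Sigma(I-\Lambda)$ vanishes in positions $12,13,34,35,45$. The first equation determines $\lambda_{12}$. Put
$$
t=\lambda_{23},\qquad
\nu_j=\lambda_{3j}-\frac{\sigma_{3j}}{\sigma_{33}},\qquad
\sigma_{ij\cdot3}=\sigma_{ij}-\frac{\sigma_{i3}\sigma_{j3}}{\sigma_{33}} .
$$
The other equations become
$$
\sigma_{13}=t\sigma_{12},\qquad
\nu_j(\sigma_{33}-t\sigma_{23})=-t\sigma_{2j\cdot3}\ \ (j=4,5),\qquad
\sigma_{45\cdot3}=-\nu_4\nu_5\sigma_{33}.
$$
They generically determine $t,\nu_4,\nu_5$. So $G_1$ is generically identifiable, and its model has codimension one.

Let $\Sigma_0$ have unit diagonal, $\sigma_{24}=\sigma_{25}=\frac12$, and all other covariances zero. It lies in the model, with $\Lambda=0$. Near $\Sigma_0$ we have $\sigma_{2j\cdot3}>0$, so the equations force $\sigma_{33}-t\sigma_{23}\ne0$. They then reduce to
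$$
\sigma_{13}=t\sigma_{12},\qquad
\sigma_{45\cdot3}=-r^2\sigma_{33}\sigma_{24\cdot3}\sigma_{25\cdot3},\qquad
r=\frac{t}{\sigma_{33}-t\sigma_{23}}. \tag{8.1}
$$
As $\Sigma\to\Sigma_0$ in the model, $r\to0$, and hence $t=r\sigma_{33}/(1+r\sigma_{23})\to0$. Therefore $\sigma_{13}=o(\|\Sigma-\Sigma_0\|)$ and $\sigma_{45\cdot3}\le0$.

Conversely, prescribe all entries other than $\sigma_{13}$ near those of $\Sigma_0$, subject to $\sigma_{45\cdot3}\le0$. Then (8.1) can be solved successively for $r$, $t$ and $\sigma_{13}$. The tangent cone at $\Sigma_0$ is thus
$$
\{\tau:\tau_{13}=0,\ \tau_{45}\le0\}.
$$
By (4.1), the limit of $\rho_n$ is the mixture $\frac12\chi_1^2+\frac12\chi_2^2$. Already here, a nominal $5\%$ test rejects with limiting probability about $9.8\%$.

Form $G_k$ from $k$ copies of $G_1$ by adding all bidirected edges between different copies. Its model consists of the positive definite matrices whose $k$ diagonal blocks lie in $\mathcal M(G_1)$. The graph is generically identifiable, and the model has codimension $k$.

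At $\Sigma_0\oplus\cdots\oplus\Sigma_0$, different blocks are orthogonal for the Fisher inner product. The limit of $\rho_n$ is therefore a sum of $k$ independent copies of the mixture above. Divided by $k$, this sum tends in probability to $3/2$, whereas the $(1-\alpha)$-quantile of $\chi^2_k$ divided by $k$ tends to $1$. The limiting rejection probability tends to one as $k\to\infty$. ∎

## 9. Conclusion

For acyclic linear Gaussian models, chi-square asymptotics hold everywhere exactly when the closure of the model is that of a globally identifiable mixed graph. Hidden variables and nonidentifiable parametrizations produce no further examples. For a generically identifiable graph, comparing two edge counts decides the matter.

The results do not cover directed cycles. The proof relies on a last node whose covariances can be rescaled and whose variance can be increased within the model, and feedback destroys this structure. Whether a cyclic graph can have a smooth model closure that is not the model of any globally identifiable graph remains open.
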